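\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\0}{\mathbf 0}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\Lk}{\mathbb L}
\newcommand{\Lef}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}

\title{L\^e-Milnor Traces and Slow Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Massey's formula for the traces of the Milnor monodromy on the L\^e modules of a hypersurface singularity. The depth of the original proof lies in A'Campo's theorem on Lefschetz numbers, which is usually obtained from resolution of singularities or from L\^e's carrousel. We use instead one explicit vector field on the Milnor tube. The curve selection lemma and Parseval's identity show that its monodromy has no fixed point, and the traces are then found by counting simplices.
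\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The L\^e numbers \cite{lecycles} extend the Milnor number to hypersurfaces with non-isolated singularities. In \cite{traces}, Massey realized them as the ranks of modules on which the Milnor monodromy acts. His main result, Theorem 4.3 of \cite{traces}, says that the traces of these actions are, up to sign, differences of Euler characteristics of complex links of the critical locus. For recent applications, see \cite{onedim}.

Massey deduces his formula from A'Campo's theorem \cite{acampo} that the monodromy at a critical point has Lefschetz number zero. Conversely, the alternating sum of the formulas returns that theorem \cite[Remark 4.4]{traces}, so this is where the difficulty lies. A'Campo's proof uses resolution of singularities. L\^e \cite{le} constructed a monodromy without fixed points by induction on the dimension, using polar curves, privileged polydisks and the carrousel; see also \cite{tibar} and the detailed treatment in \cite{gln}. For algebraic functions, Hrushovski and Loeser \cite{hl} gave a proof by non-archimedean geometry and motivic integration.

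We prove Massey's formula without assuming A'Campo's theorem and without these tools. In Section~\ref{sec:slow}, we write down a monodromy vector field which moves too slowly for any orbit to close up in one turn. This gives a short proof of the theorems of L\^e and A'Campo, which we have not found in the literature.

In Section~\ref{sec:traces}, we calculate the traces. The idea of using the Lefschetz numbers at all nearby critical points is Massey's. We carry it out by adding these numbers over a triangulation of each link, which treats all of the L\^e modules at once. From \cite{traces} we need only the definitions.

\section{Brief Review of L\^e Modules}\label{sec:review}

Throughout, $f:(\U,\0)\to(\C,0)$ is a non-constant analytic function on a connected open set $\U\subseteq\C^{n+1}$, chosen so small that the critical locus $\Sigma f$ lies in $V(f)$. We put $s:=\dim_\0\Sigma f$, so that $0\le s\le n$ when $\0$ is critical, and we fix linear coordinates $\mathbf z=(z_0,\dots,z_n)$. The closed ball of radius $\epsilon$ about $\0$ is $B_\epsilon$, and its boundary is $S_\epsilon$.

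\medskip
\noindent{\bf The modules}
\smallskip

We use the standard properties of the nearby and vanishing cycles $\psi_h$, $\phi_h$ along a function $h$; see \cite{dimca}, \cite{ks}. For a constructible complex $\mathbf B^\bullet$, there is a natural distinguished triangle
\begin{equation}\label{eq:triangle}
\mathbf B^\bullet|_{V(h)}\longrightarrow\psi_h\mathbf B^\bullet\longrightarrow\phi_h\mathbf B^\bullet\xrightarrow{[1]},
\end{equation}
and $\psi_h[-1]$ and $\phi_h[-1]$ preserve perversity. Put
$$
\Adot=\Adot_0:=\phi_f\Z^\bullet_\U,\qquad \Adot_{j+1}:=\psi_{z_j}\Adot_j,\qquad \Phi^j:=\phi_{z_j}\Adot_j[n-j-1].
$$
The complex $\Adot$ is supported on $\Sigma f$, and its stalk cohomology at $\mathbf p$ is the reduced cohomology of the Milnor fiber $F_{f,\mathbf p}$. The Milnor monodromy of $f$ is an automorphism $T$ of $\Adot$, and so acts on all of these complexes. Each $\Phi^j$ is perverse, being the result of applying $j+2$ shifted functors to $\Z^\bullet_\U[n+1]$.

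\begin{defn}[\cite{traces}]\label{defn:modules}
The coordinates $\mathbf z$ are \emph{isolating} (in full, $\phi_f[-1]\Z^\bullet_\U[n+1]$-isolating at $\0$) if $\dim_\0\supp\Phi^j\le0$ for $0\le j\le s-1$. In this case the \emph{L\^e modules} are $M^j:=H^0(\Phi^j)_\0$, and the \emph{L\^e-Milnor monodromy} $\alpha_j$ is the automorphism of $M^j$ induced by $T$.
\end{defn}

The condition $\dim_\0\supp\Phi^s\le0$ is automatic. Indeed, $\psi_h$ lowers the dimension of supports, because $\supp\psi_h\mathbf B^\bullet\subseteq V(h)\cap\overline{\supp\mathbf B^\bullet-V(h)}$. A perverse sheaf supported at a point lives in degree $0$. Thus, for isolating coordinates and $0\le j\le s$, the module $M^j$ is the entire stalk cohomology of $\Phi^j$ at $\0$.

\medskip
\noindent{\bf The links}
\smallskip

For $0\le j\le s+1$ and $0<|a_0|\ll\dots\ll|a_{j-1}|\ll\epsilon\ll1$, let
$$
\Lk^{s-j}:=B_\epsilon\cap\Sigma f\cap V(z_0-a_0,\dots,z_{j-1}-a_{j-1}).
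$$
These are the \emph{complex links} of $\Sigma f$ with respect to $\mathbf z$. As $a_{j-1},\dots,a_0$ are chosen in turn, each equation lowers the dimension; hence $\Lk^{-1}=\emptyset$. The open ball, which is used in \cite{traces}, gives the same homotopy types, since $S_\epsilon$ is transverse to the strata of these slices.

The stalk cohomology of iterated nearby cycles is the hypercohomology of the corresponding iterated Milnor fiber. This holds for any constructible complex and any ordered family of functions \cite[\S2.1, formula (2.2)]{mp}. In our case, it reads
\begin{equation}\label{eq:stalk}
H^*(\Adot_j)_\0\cong\mathbb H^*(\Lk^{s-j};\Adot),\qquad 0\le j\le s+1.
\end{equation}
The isomorphism is built from restriction and base change maps, so it commutes with $T$.

\medskip
\noindent{\bf The Milnor tube}
\smallskip

For $0<\delta\ll\epsilon\ll1$, the Milnor fibration is the restriction of $f$ to the tube $E:=B_\epsilon\cap\{|f|=\delta\}$, and $F_{f,\0}=B_\epsilon\cap f^{-1}(\delta)$. We need three classical facts, all familiar from the construction of the Milnor fibration.

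\smallskip
\noindent a) \emph{Curve selection} \cite{loj}, \cite[\S3]{milnor}. If $\0$ is in the closure of a semi-analytic set $Z$, there is a real analytic curve $\gamma$ with $\gamma(0)=\0$ and $\gamma(t)\in Z$ for small $t>0$.

\smallskip
\noindent b) \emph{The gradient inequality} \cite{loj}. There are $C>0$ and $0<\theta<1$ such that $|f(x)|^\theta\le C\|d_xf\|$ near $\0$.

\smallskip
\noindent c) \emph{Good stratifications} \cite[Th\'eor\`eme 1.2.1]{hammle}. Near $\0$, there is an analytic stratification of $V(f)$ such that, whenever points $x_i\notin V(f)$ tend to a point $q$ of a stratum $S$, every limit of the hyperplanes $\ker d_{x_i}f$ contains $T_qS$. All sufficiently small spheres $S_\epsilon$ are transverse to its strata.

\section{Slow Vectors}\label{sec:slow}

In this section, $\0$ is a critical point of $f$. We write $\langle\ ,\ \rangle$ for the Hermitian product on $\C^{n+1}$, linear in the first variable.

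\begin{defn}\label{defn:slow}
Let $x\in\U-V(f)$. A vector $v\in\C^{n+1}$ is \emph{slow at $x$} if
$$
d_xf(v)=f(x)\qquad\text{and}\qquad |v|^2<\re\langle v,x\rangle.
$$
\end{defn}

The equation defines an affine hyperplane $H_x$, and the inequality defines the open ball $|v-x/2|<|x|/2$. In particular, the slow vectors at $x$ form a convex set.

\begin{lem}\label{lem:slow}
There is a slow vector at every $x\notin V(f)$ sufficiently close to $\0$.
\end{lem}

\begin{proof}
By the formula for the distance from $x/2$ to $H_x$, the points with no slow vector form the semi-analytic set
$$
Z=\big\{x\ :\ f(x)\ne0,\ \ |2f(x)-d_xf(x)|^2\ge|x|^2\|d_xf\|^2\big\}.
$$
Suppose that $\0\in\overline Z$, and take a curve $\gamma$ as in a). Let $k$ and $l$ be the orders of vanishing of $\gamma$ and $g:=f\circ\gamma$ at $t=0$. Since $\0$ is a critical point, $l\ge2k$. For small $t>0$, the vector
$$
v:=\frac{g(t)}{g'(t)}\,\gamma'(t)=\frac kl\,\gamma(t)+o(|\gamma(t)|)
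$$
lies in $H_{\gamma(t)}$ by the chain rule. As $0<k/l<1$, it is slow at $\gamma(t)$ for small $t$. This contradicts $\gamma(t)\in Z$.
\end{proof}

\begin{thm}[L\^e \cite{le}, A'Campo \cite{acampo}]\label{thm:fixed}
There is a geometric monodromy of $F_{f,\0}$ without fixed points. Hence, the monodromy has Lefschetz number $-1$ on the reduced cohomology $\widetilde H^*(F_{f,\0})$.
\end{thm}

\begin{proof}
For $x\notin V(f)$, let $u=u(x)$ be the orthogonal projection of $x$ onto $\ker d_xf$, and let $b=b(x)$ be the shortest vector in $H_x$. Both are smooth in $x$. The point of $H_x$ nearest to $x/2$ is
$$
v_0:=\tfrac12u+b,
$$
so Lemma~\ref{lem:slow} shows that $v_0$ is slow on all of $E$.

We adjust $v_0$ near $\partial E=E\cap S_\epsilon$. With $\epsilon$ fixed, there is $\kappa>0$ such that $|u|\ge\kappa$ on $\partial E$ for all small $\delta$. Otherwise, some limit of the hyperplanes $\ker d_xf$ at a point $q\in S_\epsilon\cap V(f)$ would be orthogonal to $q$, contrary to c). In particular, the fibers of $f$ in $E$ are transverse to $S_\epsilon$, and $E$ is a compact manifold with boundary $\partial E$. By b), we also have $|b|=|f|/\|df\|\le C\delta^{1-\theta}$ on $E$. Where $u\neq0$, put
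$$
v_1:=v_0-\frac{\langle b,x\rangle}{|u|^2}\,u\ \in H_x.
$$
Since $\langle u,x\rangle=|u|^2$, on $\partial E$ we have
$$
\langle v_1,x\rangle=\tfrac12|u|^2\qquad\text{and}\qquad |v_1|^2=\tfrac14|u|^2+O(\delta^{1-\theta}).
$$
So, for small $\delta$, the vector $v_1$ is slow on $\partial E$, and hence on a neighborhood of $\partial E$. Take a smooth $\rho:E\to[0,1]$, supported in this neighborhood and equal to $1$ on $\partial E$. By convexity, $v:=(1-\rho)v_0+\rho v_1$ is slow on all of $E$.

Now $d_xf(iv)=if(x)$ on $E$, and $\re\langle iv,x\rangle=0$ on $\partial E$. Thus $iv$ is tangent to $E$ and to $\partial E$. Its integral curves exist for all time and satisfy $f(x(t))=e^{it}f(x(0))$, so its flow at time $2\pi$ is a geometric monodromy.

A fixed point would give a smooth $2\pi$-periodic integral curve $x(t)=\sum_{m\in\Z}c_me^{imt}$, with $c_m\in\C^{n+1}$. Along this curve, $v=-ix'(t)=\sum_m mc_me^{imt}$. Slowness and Parseval's identity then give
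$$
0>\frac1{2\pi}\int_0^{2\pi}\big(|v|^2-\re\langle v,x\rangle\big)\,dt=\sum_{m\in\Z}(m^2-m)|c_m|^2\ge0,
$$
a contradiction.

Finally, $F_{f,\0}$ is a non-empty compact manifold with boundary. By the Lefschetz fixed point theorem, the Lefschetz number is $0$ on its cohomology, and therefore $-1$ on its reduced cohomology.
\end{proof}

\begin{rem}
Constructing vector fields by curve selection and convex patching is Milnor's method \cite[\S\S4--5]{milnor}. The Fourier inequality is a form of Wirtinger's inequality, as in Hurwitz's proof of the isoperimetric inequality \cite{hurwitz}. Lower bounds for the periods of closed orbits are also classical; compare Yorke \cite{yorke}. Our contribution is the condition in Definition~\ref{defn:slow}, which allows these ideas to be combined.
\end{rem}

\section{The Trace Formula}\label{sec:traces}

We can now prove Theorem 4.3 of \cite{traces}.

\begin{thm}[Massey]\label{thm:main}
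If the coordinates $\mathbf z$ are isolating, then, for $0\le j\le s$,
$$
\tr(\alpha_j)=(-1)^{n-j}\big(\chi(\Lk^{s-j-1})-\chi(\Lk^{s-j})\big).
$$
\end{thm}

\begin{proof}
Write $\Lef$ for the alternating sum of the traces of $T$ on a finitely generated graded group, traces being taken after tensoring with $\mathbb Q$. It is additive in long exact sequences. Theorem~\ref{thm:fixed}, with the origin moved to $\mathbf p$, gives $\Lef\big(H^*(\Adot)_{\mathbf p}\big)=-1$ for every $\mathbf p\in\Sigma f$.

Let $0\le j\le s+1$. The link $\Lk^{s-j}$ is compact and semi-analytic, so it has a finite triangulation such that the cohomology sheaves of $\Adot$ are constant on each open simplex $\sigma$ \cite{triang}. For $\mathbf p\in\sigma$, we then have $\mathbb H^k_c(\sigma;\Adot)\cong H^{k-\dim\sigma}(\Adot)_{\mathbf p}$, compatibly with $T$. By \eqref{eq:stalk} and the exact sequences of the filtration by skeleta,
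$$
\Lef\big(H^*(\Adot_j)_\0\big)=\sum_\sigma\Lef\big(\mathbb H_c^*(\sigma;\Adot)\big)=-\sum_\sigma(-1)^{\dim\sigma}=-\chi(\Lk^{s-j}).
$$
For $0\le j\le s$, the triangle \eqref{eq:triangle}, with $h=z_j$ and $\mathbf B^\bullet=\Adot_j$, now gives
$$
\Lef\big(H^*(\phi_{z_j}\Adot_j)_\0\big)=\chi(\Lk^{s-j})-\chi(\Lk^{s-j-1}).
$$
Since the coordinates are isolating, the graded group on the left is $M^j$, placed in degree $n-j-1$. The left side is therefore $(-1)^{n-j-1}\tr(\alpha_j)$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example explains Definition~\ref{defn:slow}, and the second checks the signs in Theorem~\ref{thm:main}.

\begin{exm}
Let $f$ be weighted homogeneous of degree $1$, with weights $0<w_k<1$. The Euler field $v=(w_0x_0,\dots,w_nx_n)$ is slow, because $w_k^2<w_k$, and the flow of $iv$ gives the familiar monodromy $x_k\mapsto e^{2\pi iw_k}x_k$. Lemma~\ref{lem:slow} says that this one feature of the Euler field survives at every critical point.

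It does not survive at a regular point. If $f=z_0$ and $x=(t,0,\dots,0)$ with $t\neq0$, then every $v\in H_x$ has first coordinate $t$, so that $\re\langle v,x\rangle=|t|^2\le|v|^2$.
\end{exm}

\begin{exm}
Let $f=z_2^2-(z_0+z_1)z_1^2$, a Whitney umbrella. Here $n=2$, and $\Sigma f$ is the $z_0$-axis. Near its non-zero points, $f$ is an analytically trivial family of plane nodes with parameter $z_0$, so the coordinates are isolating. As $\Lk^1$ is a disk and $\Lk^0$ is a point, Theorem~\ref{thm:main} gives $\tr(\alpha_1)=1$ and $\tr(\alpha_0)=0$.

To see this directly, note that $M^1\cong\Z$ is the vanishing cohomology of a plane node, on which the monodromy is the identity. By the Sebastiani-Thom theorem, $F_{f,\0}$ has the homotopy type of the suspension of a circle, and the monodromy acts on $\widetilde H^2(F_{f,\0})\cong\Z$ by $-1$. The triangle \eqref{eq:triangle} gives an exact sequence
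$$
0\to M^1\to M^0\to\widetilde H^2(F_{f,\0})\to0,
$$
so the eigenvalues of $\alpha_0$ are $1$ and $-1$.
\end{exm}

\end{document}
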